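\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\F{\mathcal F}
\def\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\title[Uniqueness in Doppler SAR]{Uniqueness in Doppler Synthetic Aperture Radar\\ from an arbitrarily short curved flight path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which flight paths of constant altitude allow a Doppler Synthetic Aperture Radar (DSAR) to identify a scene. The model is the linearized forward map of Felea, Gaburro, Greenleaf and Nolan, with one carrier frequency, an isotropic antenna and flat ground. We prove that the data from any flight path that is not straight, however short, determine every compactly supported real reflectivity. No beam forming is needed, and the scene may lie anywhere, including where the Bolker condition fails. Two carrier frequencies determine complex reflectivities as well. For a straight path, the null space consists exactly of the scenes that are odd across the ground track. It follows that a collection of level flights fails to determine all real scenes if and only if its ground tracks lie in a Coxeter system of lines. This is the Doppler counterpart of the theorem of Agranovsky and Quinto for the circular Radon transform.
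\end{abstract}

\maketitle

\section{Introduction}

A synthetic aperture radar (SAR) images the ground from echoes recorded by a moving antenna. Conventional systems send short pulses and sort the echoes by travel time. Over flat terrain, they measure integrals of the reflectivity over circles. A Doppler SAR (DSAR) transmits a single tone instead and sorts the echoes by frequency shift. The circles are then replaced by iso-Doppler curves, which in level flight are branches of hyperbolas. Imaging of this kind was proposed by Borden and Cheney \cite{BC} and developed for bistatic systems by Wang and Yazici \cite{WY}.

In both modalities, two different points on the ground can leave the same trace in the data. For conventional SAR these \emph{mirror points} were analyzed by Nolan and Cheney \cite{NC}. Stefanov and Uhlmann \cite{SU} and Homan \cite{Ho} showed that singularities at mirror points can cancel even when the path is curved. Exact uniqueness is nevertheless completely understood. Agranovsky and Quinto \cite{AQ} proved that circular means with centers in a set $S$ determine all compactly supported functions unless $S$ lies in the union of a Coxeter system of lines and a finite set; see also \cite{AK}. In particular, any curved arc suffices.

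For DSAR, Felea, Gaburro, Greenleaf and Nolan \cite{FGGN} computed the canonical relation of the forward map for two flight paths. They found a fold/blowdown singularity for the line and a fold/cusp singularity for the circle. They recovered the scene modulo smooth errors after restricting the beam, or the support of the scene, so that the Bolker condition holds. The general uniqueness theory for analytic Radon transforms \cite{BQ,HZ,MST,HS} also rests on that condition. These results leave open whether, without such restrictions, mirror points cause an actual loss of information.
\medskip

In this paper we answer that question for all flight paths of constant altitude. Our main result, Theorem \ref{thm curved}, is that no information about a real scene is lost unless the path is straight. The path can be arbitrarily short, and it need only be $C^2$. Theorem \ref{thm line} identifies the null space for a straight path, and Theorem \ref{thm coxeter} gives the resulting classification.

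The broad plan is that of \cite{AQ}: extend an arc on which the data vanish to a complete curve, and confront its asymptotes with the mirror symmetry of the support. In \cite{AQ} the extension is an algebraic curve, contained in the zero set of a harmonic polynomial. We have no such polynomial here. Instead we continue the ground track through the line at infinity to a closed analytic curve in the projective plane. The phase of the carrier forces the branches of this curve to bend alternately left and right. A convexity argument then reduces the support of the scene to two points, and the geometric spreading of the wave excludes this last case.

\section{The Doppler SAR model}\label{sec model}

We use the model of \cite[\S2]{FGGN}, under the following hypotheses.

\begin{assumption}\label{level}
The flight path is $\gamma(s)=(a(s),H)$, for $s$ in an open interval $I$. The altitude $H>0$ is constant, and the \emph{ground track} $a:I\to\R^2$ is $C^2$, with $\dot a\ne0$.
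\end{assumption}

\begin{assumption}\label{scene}
The reflectivity $c_0^{-2}-c^{-2}$ is carried by the ground plane, with density $V\in\mathcal E'(\R^2)$. We call $V$ the \emph{scene}.
\end{assumption}

Here $c$ is the wave speed and $c_0$ is its value in air, so the scenes of \cite{FGGN} are real. We will also consider complex scenes. Dots denote derivatives in $s$, and
\[
R=R(s,x)=\sqrt{|x-a(s)|^2+H^2}
\]
is the range. An isotropic antenna transmits at frequency $\omega_0>0$. One makes the Born and start-stop approximations, takes a windowed Fourier transform of the echo, and linearizes $R$ in time across the window. The result is the DSAR transform
\begin{equation}\label{def F}
\F V(s,\omega)=\iint e^{i\tau(\omega-\omega_0+2\omega_0\dot R/c_0)}\,
\ell(\omega_0\tau)\,\frac{e^{i\omega_0(2R/c_0-s)}}{(4\pi R)^2}\,V(x)\,d\tau\,dx .
\end{equation}
The window $\ell\in C_c^\infty(\R)$ equals $1$ near $0$. We keep it fixed throughout.

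\section{The DSAR transform as a weighted Radon transform}

For real $\mu$, put
\[
w_\mu=e^{i\mu R}R^{-2},\qquad u=-\dot R/|\dot a| .
\]
Thus $u\in(-1,1)$ is the cosine of the angle between the velocity and the line of sight. Its level sets are the iso-Doppler curves.

\begin{lemma}\label{lem moments}
Let $\mu=2\omega_0/c_0$, and fix $s$ and a nonempty open interval $\Omega$. Then $\F V(s,\cdot)$ vanishes on $\Omega$ if and only if
\begin{equation}\label{moments}
\langle V,\,w_\mu u^k\rangle=0\qquad\text{for all }k\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Up to a nonzero factor, $\F V(s,\omega_0+\cdot)$ is the Fourier transform of the compactly supported function
\[
\tau\mapsto\ell(\omega_0\tau)\,\langle V,w_\mu e^{i\mu\tau\dot R}\rangle .
\]
It is therefore entire, and it vanishes on an interval exactly when this function is zero. The second factor is entire in $\tau$. Its Taylor coefficients at $0$ are nonzero multiples of the moments in \eqref{moments}.
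\end{proof}

Polynomials are dense in $C^\infty[-1,1]$. Hence \eqref{moments} is equivalent to $\langle V,w_\mu\, g(u)\rangle=0$ for all smooth $g$, that is, to the vanishing of the weighted integrals of $V$ over all iso-Doppler curves. The Bolker condition for this transform asks that $x\mapsto(u,\dot u)$ be an injective immersion \cite[\S5.1]{FGGN}. Distinct points with the same $(u,\dot u)$ are mirror points. We make no assumption that excludes them.

\section{Contributions of this paper}

Assumptions \ref{level} and \ref{scene} are in force, and $\Omega$ denotes any nonempty open interval of frequencies. For a straight path, the left-right ambiguity is the only one.

\begin{theorem}\label{thm line}
Suppose that the ground track lies in a line $L$. Then $\F V=0$ on $I\times\Omega$ if and only if $V$ is odd under reflection in $L$.
\end{theorem}

The proof is in \S\ref{sec straight}. Our main result is that any amount of turning removes the ambiguity.

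\begin{theorem}\label{thm curved}
Suppose that the ground track does not lie in a line.
\begin{enumerate}
\item[(i)] If $V$ is real and $\F V=0$ on $I\times\Omega$, then $V=0$.
\item[(ii)] If $V$ is complex and $\F V=0$ on $I\times\Omega$ for two different carrier frequencies, then $V=0$.
\end{enumerate}
\end{theorem}

The proof occupies \S\ref{sec curved}. For the circular path of \cite{FGGN}, the theorem says that any arc of the circle determines the scene exactly, whether the scene lies inside the circle, outside it, or on both sides of the fold.

A \emph{Coxeter system} is a union of $n\ge1$ lines through one point, with angle $\pi/n$ between consecutive lines. In \S\ref{sec several} we deduce the following.

\begin{theorem}\label{thm coxeter}
Consider any nonempty collection of flight paths satisfying Assumption \ref{level}, possibly at different altitudes. Their DSAR data determine every real scene if and only if the union of their ground tracks is not contained in a Coxeter system.
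\end{theorem}

\section{Notation, mirror points and local uniqueness}\label{sec notation}

Condition \eqref{moments} involves only the position and heading of the antenna. We may therefore parametrize the track by arclength, and choose the unit of length so that $H=1$.

\subsection{Mirror points for an arbitrary level path}

A \emph{look} is a pair $(a,\theta)$, consisting of a position $a\in\R^2$ and a heading $\theta$. Write $T=T(\theta)=(\cos\theta,\sin\theta)$ and $N=(-\sin\theta,\cos\theta)$. For $x\in\R^2$, set
\[
q=(x-a)\cdot T,\qquad p=(x-a)\cdot N,\qquad \psi=\arctan p,\qquad b=\sqrt{1-u^2}.
\]
Then $R^2=1+p^2+q^2$ and $u=q/R$. The functions $(u,\psi)$ are global analytic coordinates on the ground:
\begin{equation}\label{coords}
x=a+\frac{u}{b\cos\psi}\,T+\tan\psi\,N,\qquad R=\frac1{b\cos\psi}.
\end{equation}
Along a track with curvature $\kappa=\dot\theta$, we have $\dot q=-1+\kappa p$ and $\dot R=-u$. Hence
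\begin{equation}\label{udot}
\dot u=\frac{\kappa p-b^2}{R}=-b\sqrt{b^4+\kappa^2}\,\cos(\psi-\psi_0),
\qquad \psi_0:=-\arctan\frac{\kappa}{b^2}.
\end{equation}
So on each iso-Doppler curve, $\dot u$ has one critical point $\psi=\psi_0$, and it is nondegenerate. For a circular track this is the fold found in \cite[\S7]{FGGN}.

By \eqref{udot}, a \emph{mirror pair} consists of two points $x^+,x^-$ with the same value of $u$ and with
\[
\psi(x^\pm)=\psi_0\pm\alpha,\qquad 0<\alpha<\tfrac\pi2-|\psi_0| .
\]
This notion depends only on $(a,\theta,\kappa)$. For a mirror pair, \eqref{coords} and \eqref{udot} give
\begin{align}
\rho:=R(x^+)-R(x^-)&=\frac{2\sin\psi_0\,\sin\alpha}{b\cos(\psi_0+\alpha)\cos(\psi_0-\alpha)},\label{rho}\\
p(x^+)+p(x^-)&=\frac{\sin2\psi_0}{\cos^2\psi_0-\sin^2\alpha},\label{psum}\\
-\dot u(x^\pm)/b&=\sqrt{b^4+\kappa^2}\,\cos\alpha>|\kappa| .\label{faster}
\end{align}
The last inequality holds because $\cos\alpha>|\sin\psi_0|$. Reversing the direction of flight changes the signs of $u,\psi,\kappa$ and interchanges the labels $x^\pm$.

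\subsection{A local uniqueness lemma}

The next lemma is a support theorem for several weights at once. It allows mirror points and folds. For one weight and no mirror points, results of this type go back to Strichartz \cite{St} and Boman and Quinto \cite{BQ}. Our proof combines Holmgren's duality argument with Ovsyannikov's proof of the Cauchy--Kovalevskaya theorem; see \cite{Tr} for both methods.

Let $X\subset\R^2$ be open, let $0\ne f\in\mathcal E'(X)$, and put $K=\supp f$. Let $u,z,w_1,\dots,w_J$ be analytic functions on $I\times X$. Assume that $(u,z)$ is a real global coordinate system on $X$ for each $s$. Put $M(s)=\max_Ku(s,\cdot)$.

Call $s_0$ a \emph{contact time} if there is a polynomial $\phi$ with
\[
M(s_0)=\phi(s_0),\qquad M(s)\le\phi(s)-(s-s_0)^2\quad\text{near }s_0 .
\]
Contact times are dense. Indeed, for any $s_1$ and large $A$, the function $M(s)-A(s-s_1)^2$ has a local maximum close to $s_1$, and this is a contact time.

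At a contact time, let $E\subset K$ be the set where $u(s_0,\cdot)=M(s_0)$. On the level curve $u(s_0,\cdot)=M(s_0)$, parametrized by $z$, consider
\[
\lambda_0(z)=\dot u-\dot\phi(s_0).
\]
It vanishes on $E$, because $u(s,x)\le\phi(s)$ for $x\in E$, with equality at $s_0$.

\begin{lemma}\label{lem local}
Suppose that $\langle f,w_ju^k\rangle=0$ for all $s\in I$, $1\le j\le J$ and $k\ge0$. Suppose that, at a contact time $s_0$, the set $E$ is finite and the orders of vanishing of $\lambda_0$ at its points add up to $J$. Then some nontrivial linear combination of $w_1,\dots,w_J$, restricted to the level curve, is divisible by $\lambda_0$ near $E$.
\end{lemma}

\begin{proof}
Assume that there is no such combination. Take $s_0=0$, shrink $I$, and use $(s,y,z)$ as coordinates on $I\times X$, where $y=u-\phi(s)$. The $s$-derivative at fixed $x$ becomes
\[
\mathcal X=\partial_s+\lambda\,\partial_y+\beta\,\partial_z ,
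\]
with analytic coefficients and $\lambda(0,0,z)=\lambda_0(z)$. The distribution $F=1\otimes f$ is supported in $\{y\le-s^2\}$. It annihilates $\mathcal X\Phi$ for every test function $\Phi$. By hypothesis, it also annihilates $g(s,y)w_j$ for every test function $g$.

\emph{Step 1: division by $\lambda$.} Identify $E$ with its set of $z$-values. Let $U_r\subset\mathbb C$ be the union of the discs of radius $r\eta$ about these values. Choose $\eta$ so small that the discs of $\overline U_2$ are disjoint, all our functions are holomorphic near $\{(0,0)\}\times\overline U_2$, and $\lambda_0$ has no zeros in $\overline U_2\setminus E$.

Suppose that $\lambda$ has $J$ zeros in $U_1$ and none on $\partial U_1$. Then a holomorphic function $\Psi$ is divisible by $\lambda$ in $U_1$ exactly when
\[
\oint_{\partial U_1}\Psi z^k\lambda^{-1}\,dz=0,\qquad 0\le k<J .
\]
Indeed, the principal part of $\Psi/\lambda$ is a rational function with denominator of degree $J$, and these conditions say that it is $O(z^{-J-1})$ at infinity. By our assumption, the $J\times J$ matrix $\big(\oint w_jz^k\lambda^{-1}dz\big)$ is therefore invertible at $s=y=0$.

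Choose $\delta>0$ such that, for complex $|s|,|y|\le2\delta$, our functions are holomorphic on $\overline U_2$, this matrix is invertible, and $\lambda\ne0$ on $\overline U_2\setminus U_1$. Then $\lambda$ still has $J$ zeros in $U_1$. For $1<r\le2$, let $B_r$ be the space of bounded holomorphic functions of $(s,z)$ on $\{|s|<r\delta\}\times U_r$, with the supremum norm. Each $\Psi\in B_r$ can be written uniquely as
\begin{equation}\label{division}
\Psi=\lambda\,Q\Psi+\sum_jg_j(s,y)\,w_j .
\end{equation}
The $g_j$ are given by contour integrals over $\partial U_1$. By the maximum principle, $Q$ is bounded on $B_r$, uniformly in $r$ and $y$. It is holomorphic in $y$. Cauchy's estimates now give
\begin{equation}\label{ovs}
\|Q(\partial_s+\beta\partial_z)\|_{B_r\to B_{r'}}\le\frac{C}{r-r'},\qquad 1<r'<r\le2 .
\end{equation}

\emph{Step 2: the dual problem.} Fix $0<\eps<\delta$ with $4eC\eps<1$. Let $h=\chi(y)P(s,z)$, where $\chi\in C_c^\infty(-\eps,\eps)$ and $P$ is a polynomial. Define
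\[
\Phi_0=\int_{-\eps}^yQh\,dy',\qquad
\Phi_{n+1}=-\int_{-\eps}^yQ(\partial_s+\beta\partial_z)\Phi_n\,dy' .
\]
Applying \eqref{ovs} $n$ times, with steps $r-r'=1/(2n)$, we find for $|y|\le\eps$ that
\[
\|\Phi_n(y)\|_{B_{3/2}}\le C_h\,\frac{(2Cn)^n(2\eps)^n}{n!}\le C_h(4eC\eps)^n .
\]
Thus $\Phi=\sum\Phi_n$ converges and solves
\[
\partial_y\Phi=Q(h-\partial_s\Phi-\beta\partial_z\Phi).
\]
Differentiating this equation shows that $\Phi$ is smooth in $y$, with values in $B_r$ for $1<r<3/2$. It vanishes for $y$ near $-\eps$, and we extend it by zero to $y<-\eps$. By \eqref{division},
\[
h=\mathcal X\Phi+\sum_jg_j(s,y)\,w_j ,
\]
where the $g_j$ are smooth and vanish for $y\le-\eps$.

\emph{Step 3: duality.} The compact set $\supp F\cap\{y\ge-\eps\}$ lies in $\{y\le0\}$, and it shrinks to $\{(0,0)\}\times E$ as $\eps\to0$. Decreasing $\eps$ at the outset, we may assume that it lies in $\{|s|<\delta,\ z\in U_1\}$. We can then pair the last identity with $F$, obtaining $\langle F,h\rangle=0$. As $\chi$ and $P$ are arbitrary, $F=0$ for $|y|<\eps$. This is impossible, since $\{0\}\times E\subset\supp F$.
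\end{proof}

\section{The case of a straight flight path}\label{sec straight}

\begin{proof}[Proof of Theorem \ref{thm line}]
Take $a(s)=(s,0)$. Both $R$ and $u$ are even in $x_2$, so odd scenes have zero data.

Conversely, suppose that \eqref{moments} holds for all $s\in I$. Let $f$ be the push-forward of $V$ under $(x_1,x_2)\mapsto(x_1,z)$, where $z=1+x_2^2$. On $X=\{z>0\}$, the functions $R=\sqrt{(x_1-s)^2+z}$ and $u=(x_1-s)/R$ are analytic. The pair $(u,z)$ is a coordinate system, and $\dot u=-b^3z^{-1/2}$.

If $f\ne0$, then at a contact time $E$ is a single point, and this point is a simple zero of $\lambda_0$. Lemma \ref{lem local} with $J=1$ says that $w_\mu$ vanishes there, which is false. So $f=0$. Hence $V$ annihilates every polynomial that is even in $x_2$, and $V$ is odd.
\end{proof}

\section{The case of a curved flight path}\label{sec curved}

Fix real numbers $\mu_1\ne\mu_2$ and a nonzero $f\in\mathcal E'(\R^2)$. Put $K=\supp f$ and $\rho_0=2\pi/|\mu_1-\mu_2|$.

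\begin{definition}
A look is \emph{blind for $f$} if $\langle f,w_{\mu_j}u^k\rangle=0$ for $j=1,2$ and all $k\ge0$. A regular arc in $\R^2$ is \emph{blind} if its looks are all blind for $f$, or are all blind for $\bar f$.
\end{definition}

Blindness does not depend on the orientation of the arc. We will prove the following.

\begin{proposition}\label{prop main}
No $C^2$ arc with nonvanishing curvature is blind.
\end{proposition}

A track that does not lie in a line contains such an arc. So Proposition \ref{prop main} and Lemma \ref{lem moments} imply part (ii) of Theorem \ref{thm curved}. They also imply part (i): for real $V$, conjugating \eqref{moments} replaces $\mu$ by $-\mu$, and we take $\mu_1=\mu$, $\mu_2=-\mu$.

For the rest of this section we assume that a blind arc with nonvanishing curvature exists. We continue it to a closed projective curve in \S\ref{subsec cont} and describe the branches of that curve in \S\ref{subsec branches}. We show in \S\ref{subsec hull} that $K$ lies in a line, and we reach a contradiction in \S\ref{subsec points}.

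\subsection{Resonant pairs}

For a given look, let $M=\max_Ku$ and $m=\min_Ku$.

\begin{definition}
A mirror pair is \emph{resonant} if $x^\pm\in K$ and $\rho\in\rho_0\Z\setminus\{0\}$. A resonant pair is \emph{maximal} if $u(x^\pm)=M$, and \emph{minimal} if $u(x^\pm)=m$.
\end{definition}

The bound $|\rho|\ge\rho_0$ keeps the two points apart. Hence, when $(a,\theta,\kappa)$ converges, any limit of resonant pairs is a resonant pair. Maximality and minimality also pass to the limit.

\begin{lemma}\label{lem pairs}
At every point of a blind analytic arc with $\kappa\ne0$, there are a maximal pair and a minimal pair.
\end{lemma}

\begin{proof}
By reversal and passage to the limit, it suffices to find a maximal pair at each contact time. Apply Lemma \ref{lem local} to $f$ or $\bar f$, with $z=\psi$. By \eqref{udot}, there are three possibilities for $E$.

First, $E$ may be one point with $\psi\ne\psi_0$. The zero of $\lambda_0$ is then simple. The lemma with $J=1$ says that $w_{\mu_1}$ vanishes there, which is false.

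Second, $E$ may be the point $\psi=\psi_0$. The zero is then double, and the lemma with $J=2$ says that
\[
w_{\mu_1}/w_{\mu_2}=e^{i(\mu_1-\mu_2)R}
\]
has a critical point at $\psi_0$. This is false too, since $\psi_0\ne0$ and $\partial_\psi R=R\tan\psi$.

So $E$ is a mirror pair, and both zeros are simple. The lemma with $J=2$ says that $w_{\mu_1}/w_{\mu_2}$ has the same value at $x^+$ and $x^-$. Thus $\rho\in\rho_0\Z$. Finally, $\rho\ne0$ by \eqref{rho}.
\end{proof}

Every resonant pair satisfies $\rho_0\le|\rho|\le\operatorname{diam}K$. Consider a family of looks for which $|p|$ is uniformly bounded on $K$. Then $|\psi_0|+\alpha$ stays away from $\pi/2$, and \eqref{udot} and \eqref{rho} give
\begin{equation}\label{size}
|\kappa|\lesssim b^2,\qquad |\psi_0|\asymp|\kappa|\,b^{-2},\qquad |\kappa|\,\alpha\asymp b^3 .
\end{equation}
Here $A\asymp B$ means that $A/B$ lies between two positive constants.

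\subsection{Continuation of the ground track}\label{subsec cont}

We use a standard consequence of Puiseux's theorem; see \cite{KP} for the latter. Let $G\not\equiv0$ be an analytic function on a compact connected real-analytic surface. Its zero set is then the union of a finite set and the images of finitely many locally injective analytic maps from a circle. Away from finitely many points, the zero set is an analytic one-dimensional submanifold.

\begin{lemma}\label{lem cont}
There is a locally injective analytic map $\Gamma:\R/\Z\to\mathbb{RP}^2$, whose image does not lie in a line, such that every regular arc of $\Gamma$ in $\R^2$ is blind.
\end{lemma}

\begin{proof}
The function
\[
G(a)=\langle f,w_{\mu_1}\rangle\,\langle f,w_{-\mu_1}\rangle
\]
is analytic on $\R^2$ and does not involve the heading. It vanishes on every blind arc. Each factor is the convolution of $f$ with a nonzero $L^2$ function. Since $\hat f\ne0$ almost everywhere, neither factor vanishes identically, and so $G\not\equiv0$.

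Near a point at infinity, rotate and use the chart $a=(1,\eta)/\eps$. For small $\eps$ and $x$ near $K$, the functions
\[
\tilde R=\sqrt{\eps^2+(1-\eps x_1)^2+(\eta-\eps x_2)^2},\qquad
S=\frac{\tilde R-\sqrt{1+\eta^2}}{\eps}
\]
are analytic. For $\eps\ne0$ we have $R=\tilde R/|\eps|=|a|+\sgn(\eps)S$. Therefore
\begin{equation}\label{infinity}
w_\mu=\eps^2e^{i\mu|a|}\,e^{i\mu\sgn(\eps)S}\tilde R^{-2},\qquad
u=\sgn(\eps)\,\tilde u,\qquad \tilde u:=\frac{(\eps x-(1,\eta))\cdot T}{\tilde R}.
\end{equation}
In particular,
\[
G=\eps^4\langle f,e^{i\mu_1S}\tilde R^{-2}\rangle\langle f,e^{-i\mu_1S}\tilde R^{-2}\rangle ,
\]
so $G$ extends analytically to $\mathbb{RP}^2$. A subarc of our blind arc is thus an arc of one of the closed curves $\Gamma$ that make up the zero set of $|G|^2$. This curve does not lie in a line, and it meets the line at infinity at only finitely many parameter values.

Write $a(\sigma)$ for $\Gamma(\sigma)$ when this point is finite. The vector $a'(\sigma)$ is meromorphic. Hence, near every parameter value, $a'=vT(\theta)$, with $v$ real and meromorphic and $\theta$ analytic. On an interval where $\Gamma$ is finite, the moments $\langle f,w_{\mu_j}u^k\rangle$ are analytic in $\sigma$. Their vanishing therefore propagates along the whole interval.

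Across a point at infinity, the quantities $\langle f,e^{\pm i\mu_jS}\tilde R^{-2}\tilde u^k\rangle$ are analytic in $\sigma$. By \eqref{infinity}, blindness propagates across that point too, with $f$ and $\bar f$ interchanged if $\eps$ changes sign.
\end{proof}

\subsection{The branches and their asymptotes}\label{subsec branches}

Consider a parameter value at which $\Gamma$ is at infinity. After a rotation and an analytic change of parameter, this value is $\sigma=0$, and
\begin{equation}\label{puiseux}
a(\sigma)=(t,y),\qquad t=\sigma^{-n},\qquad y\text{ meromorphic in }\sigma,\qquad y=o(t).
\end{equation}
The function $y$ is not constant. After a translation in $x_2$, we have $y\sim Ct^\nu$ as $\sigma\downarrow0$, with $C\ne0$, $\nu<1$ and $\nu\ne0$. This relation can be differentiated in $t$. Orient the end by increasing $t$, and let $L$ be the $x_1$-axis.

\begin{lemma}\label{lem end}
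We have $\nu=-1$, so that $L$ is an asymptote. Moreover:
\begin{enumerate}
\item[(a)] every limit of resonant pairs, as $t\to\infty$, satisfies $x_2^+=-x_2^->0$;
\item[(b)] $K\cap L=\emptyset$, and $\max_Kx_2=-\min_Kx_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\kappa\sim C\nu(\nu-1)t^{\nu-2}$, so Lemma \ref{lem pairs} applies for large $t$. Also
\[
p=\cos\theta\,\Big(x_2-x_1\frac{dy}{dt}+t\frac{dy}{dt}-y\Big).
\]

Suppose that $\nu>0$. Then $p\sim C(\nu-1)t^\nu$ on $K$, so $p$ has the sign of $\kappa$ there. For a resonant pair, $\psi_0$ is the mean of $\psi(x^+)$ and $\psi(x^-)$, so it too has the sign of $\kappa$. This contradicts \eqref{udot}.

Hence $\nu<0$. Now $p\to x_2$ and $q/t\to-1$ uniformly on $K$, and $b\asymp1/t$. By \eqref{size}, all resonant pairs satisfy
\begin{equation}\label{rates}
|\psi_0|\asymp t^\nu\to0,\qquad\alpha\asymp t^{-1-\nu}.
\end{equation}
In particular $\nu\ge-1$. Since $q<0$, the function $u$ is an increasing function of $t\sqrt{1+p^2}/|q|$, which tends uniformly to $\sqrt{1+x_2^2}$. So limits of maximal pairs maximize $|x_2|$ on $K$, and limits of minimal pairs minimize it.

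If $\nu>-1$, then by \eqref{rates} the maximal pairs tend to $L$, and so $K\subset L$. But then
\[
2\alpha\le p(x^+)-p(x^-)=O(|\theta|)=O(t^{\nu-1}),
\]
which contradicts \eqref{rates} because $\nu<0$. Thus $\nu=-1$ and $\alpha\asymp1$. This gives (a). Applying (a) to minimal and to maximal pairs gives (b).
\end{proof}

We next exclude the possibility that $\Gamma$ turns back on itself, at a finite point or at infinity.

\begin{lemma}\label{lem cusp}
On an interval where $\Gamma$ is finite, write $a'=vT(\theta)$ with $v,\theta$ analytic. Then $\kappa=\theta'/v$ is analytic and nowhere zero, and $v$ does not change sign. At every point at infinity, the integer $n$ in \eqref{puiseux} is odd.
\end{lemma}

\begin{proof}
Lemma \ref{lem pairs} applies outside the discrete set where $v\theta'=0$. For bounded $a$ we have $b\asymp1$ on $K$, so \eqref{size} gives $|\kappa|\asymp1$. The meromorphic function $\kappa$ therefore has no zeros or poles. By passage to the limit, maximal and minimal pairs exist for all $\sigma$.

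For the other assertions we compare two looks, with Doppler functions $u_1,u_2$. Let $h$ be increasing, and put $\Xi=h(u_1)-h(u_2)$. If $x$ maximizes $u_1$ on $K$ and $\tilde x$ maximizes $u_2$, then $\Xi(x)\ge\Xi(\tilde x)$.

Now take a sequence of such pairs of looks. Suppose that their maximal pairs converge to $x^\pm$ and $\tilde x^\pm$. Suppose also that $\Xi/\delta\to\Xi_0$ uniformly on $K$, for some nonzero numbers $\delta$ of fixed sign. If $\delta>0$, then $\Xi_0(x^-)\ge\Xi_0(\tilde x^+)$. If $\delta<0$, then $\Xi_0(x^+)\le\Xi_0(\tilde x^-)$. In either case, it is impossible that
\begin{equation}\label{cross}
\min\{\Xi_0(x^+),\Xi_0(\tilde x^+)\}>\max\{\Xi_0(x^-),\Xi_0(\tilde x^-)\}.
\end{equation}

Suppose that $v$ changes sign at $\sigma=0$. We may take $\theta(0)=0$ and $a=(t,y)$, where $t=\pm\sigma^n$ and $n$ is even. Compare the looks at $\sigma$ and $-\sigma$, which have the same $t$. Local injectivity gives $y_1-y_2\sim c|t|^\gamma$, with $c\ne0$ and $\gamma>0$. Therefore
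\[
|\theta_1-\theta_2|\asymp|t|^{\gamma-1},\qquad |a_1-a_2|=o(|\theta_1-\theta_2|).
\]
With $h(u)=u$ and $\delta=\theta_1-\theta_2$, we obtain $\Xi_0=\partial_\theta u=p/R=b\sin\psi$. Pass to a subsequence along which the maximal pairs converge. The limits are maximal pairs for the same triple $(a,\theta,\kappa)$. They lie on one iso-Doppler curve, with $\psi>\psi_0$ at $x^+,\tilde x^+$ and $\psi<\psi_0$ at $x^-,\tilde x^-$. So \eqref{cross} holds, a contradiction.

Suppose that $n$ is even in \eqref{puiseux}. Again compare $\sigma$ and $-\sigma$, orienting both ends by increasing $t$. Lemma \ref{lem end} applies to both, with the same asymptote. Now $y_1-y_2\sim ct^{-\gamma}$, with $c\ne0$ and $\gamma>0$, and $\theta_1-\theta_2\sim-\gamma c\,t^{-\gamma-1}$. We have
\[
\partial_\theta p=-q\sim t,\qquad\partial_yp\to-1,\qquad\partial_\theta q=O(1),\qquad\partial_yq\to0 .
\]
Hence, uniformly on $K$,
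\[
p_1-p_2\sim\delta:=-(1+\gamma)c\,t^{-\gamma},\qquad q_1-q_2=o(\delta).
\]
Take $h(u)=\log(\sqrt{1+p^2}/|q|)$. Then $\Xi_0=x_2/(1+x_2^2)$. By Lemma \ref{lem end}(a), \eqref{cross} holds again, a contradiction.
\end{proof}

Remove the points at infinity from $\Gamma$, and call the remaining pieces \emph{branches}. Orient them by the parameter of $\Gamma$. By Lemma \ref{lem cusp}, each branch is a $C^2$ curve in arclength, with nonvanishing curvature. It has maximal and minimal pairs at each of its points.

\begin{proposition}\label{prop branches}
The curve $\Gamma$ meets the line at infinity. Each branch is parametrized by $s\in\R$, and has an oriented incoming asymptote $L^-$ and an oriented outgoing asymptote $L^+$. The outgoing asymptote of a branch is the incoming asymptote of the next, and the two branches turn in opposite directions. On each branch, $\arccos M$ and $\arccos m$ increase from $0$ to $\pi$, and
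\begin{equation}\label{monotone}
\frac d{ds}\arccos M>|\kappa|,\qquad\frac d{ds}\arccos m>|\kappa|\qquad\text{almost everywhere.}
\end{equation}
\end{proposition}

\begin{proof}
The function $M$ is locally Lipschitz. Where it is differentiable, $\dot M=\dot u(x^+)$ for any maximal pair. The same holds for $m$ and minimal pairs. So \eqref{monotone} follows from \eqref{faster}. In particular $M$ cannot be periodic, and $\Gamma$ must reach infinity.

At a point at infinity, $n$ is odd and $y\sim C/t$ on both sides of $\sigma=0$. The curve leaves along $L$ as $t\to+\infty$, and returns along $L$ from $t=-\infty$, with the same direction of travel. Its curvature is asymptotic to $2C/t^3$, and so changes sign. Finally, $u\to\pm1$ uniformly on $K$ as $s\to\mp\infty$.
\end{proof}

By reversal, Lemma \ref{lem end} applies to both asymptotes of every branch.

\subsection{The convex hull of the scene}\label{subsec hull}

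Fix a branch, with limiting headings $\theta^\pm$ as $s\to\pm\infty$. There are unique times $s^b\le s^f$ with
\[
m(s^b)=0,\qquad M(s^f)=0 .
\]
At these times the antenna is abreast of the back and of the front of the scene. Let $\theta^b$ and $\theta^f$ be the corresponding headings. Integrating \eqref{monotone} gives
\begin{equation}\label{angles}
|\theta(s)-\theta^-|<\arccos M(s),\qquad|\theta^f-\theta^\pm|<\frac\pi2,\qquad0<|\theta^+-\theta^-|<\pi .
\end{equation}

\begin{lemma}\label{lem separate}
For $s\le s^f$, every maximal pair has $x^+$ strictly to the left of $L^-$ and $x^-$ strictly to the right.
\end{lemma}

\begin{proof}
Take $L^-$ to be the $x_1$-axis, so that $\theta^-=0$. Let $s\le s^f$ and $\vartheta=\arccos M(s)\le\pi/2$. On the curve $u=M(s)$, \eqref{coords} gives
\[
\partial_\psi x_2=\sec^2\psi\,(\cos\theta+\cot\vartheta\,\sin\theta\sin\psi).
\]
This is positive, since $|\theta|<\vartheta$ by \eqref{angles}. So $x_2$ increases with $\psi$ along this curve.

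The assertion holds for very negative $s$, by Lemma \ref{lem end}(a). Since $K\cap L^-=\emptyset$, the set of times at which it fails is closed. Suppose that it first fails at $s_1\le s^f$, for a maximal pair $\tilde x^\pm$ with angle $\tilde\alpha$.

Choose $s_j\uparrow s_1$ such that maximal pairs $x^\pm(s_j)$ converge. The limit is a maximal pair $x^\pm$ at time $s_1$, with some angle $\alpha$, and $x_2^+>0>x_2^-$. The function
\[
s\mapsto u(s,x^+(s_j))-u(s,\tilde x^+)
\]
is nonnegative at $s_j$ and nonpositive at $s_1$. The mean value theorem gives, in the limit, $\dot u(s_1,x^+)\le\dot u(s_1,\tilde x^+)$. By \eqref{udot}, this means that $\alpha\le\tilde\alpha$. As $x_2$ increases with $\psi$, we get $\tilde x_2^+>0>\tilde x_2^-$, a contradiction.
\end{proof}

Put $D=\conv K$. At time $s^f$, the curve $u=M$ is the straight line $q=0$. It supports $D$, with outer normal $T(\theta^f)$. By Lemma \ref{lem separate}, it contains a segment of $D$ that $L^-$ crosses at an interior point. We call this the \emph{front segment} of the branch.

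\begin{lemma}\label{lem center}
The two asymptotes of a branch meet at a point $O\in D$.
\end{lemma}

\begin{proof}
They are not parallel, by \eqref{angles}. By Lemma \ref{lem end}(b), there are affine coordinates $(X,Y)$ in which the asymptotes are the axes, and $K$ lies in $[-1,1]^2$ and meets all four sides of this square. Consider a linear function $\xi X+\eta Y$, with $|\xi|\ge|\eta|$, say. It is nonpositive on the side $X=-\sgn\xi$. So no linear function is positive on all of $K$, and the origin belongs to $D$.
\end{proof}

\begin{lemma}\label{lem collinear}
There is a branch on which $s^b=s^f$. In particular, $K$ lies in a line.
\end{lemma}

\begin{proof}
Choose consecutive branches $\Gamma_1,\Gamma_2$ such that $\Gamma_1$ turns left and $\Gamma_2$ turns right. The heading increases from $\theta_0$ to $\theta_1$ along $\Gamma_1$, and decreases from $\theta_1$ along $\Gamma_2$. Write $\theta_j^b,\theta_j^f$ for the headings defined above on $\Gamma_j$. Since $s^b\le s^f$ on each branch,
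\begin{equation}\label{chain1}
\theta_1^b\le\theta_1^f,\qquad\theta_2^f\le\theta_2^b .
\end{equation}

We claim that $\theta_1^f\le\theta_2^f$. Suppose not. Then \eqref{angles} gives
\[
\theta_1-\tfrac\pi2<\theta_2^f<\theta_1^f<\theta_0+\tfrac\pi2 .
\]
So the four numbers $c_{ij}=\cos(\theta_i-\theta_j^f)$, for $i\in\{0,1\}$ and $j\in\{1,2\}$, are positive.

Let $O\in D$ be the intersection of the asymptotes of $\Gamma_1$. These are the incoming asymptotes of $\Gamma_1$ and of $\Gamma_2$. They cross the front segments of these two branches at points
\[
P_0=O+\tau_0T(\theta_0),\qquad P_1=O+\tau_1T(\theta_1),
\]
respectively. On $D$, the point $P_0$ maximizes $x\cdot T(\theta_1^f)$, and $P_1$ maximizes $x\cdot T(\theta_2^f)$. Comparing with $O$ gives $\tau_0,\tau_1\ge0$. Comparing $P_0$ with $P_1$ gives
\[
\tau_1c_{11}\le\tau_0c_{01},\qquad\tau_0c_{02}\le\tau_1c_{12}.
\]
So $\tau_0$ and $\tau_1$ are both positive or both zero. If they are positive, multiplying these inequalities yields the contradiction
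\[
0\le c_{01}c_{12}-c_{11}c_{02}=\sin(\theta_1-\theta_0)\sin(\theta_2^f-\theta_1^f)<0 .
\]
If they are zero, then $x\cdot T(\theta_2^f)$ attains its maximum over $D$ at an interior point of the front segment of $\Gamma_1$. It is then constant on that segment, so $T(\theta_2^f)$ is parallel to $T(\theta_1^f)$. This is impossible, as $0<\theta_1^f-\theta_2^f<\pi$. The claim follows.

Now reverse the orientation of $\Gamma$. This adds $\pi$ to all headings and interchanges front and back. The reversed $\Gamma_2$ turns left, and it is followed by the reversed $\Gamma_1$, which turns right. The claim therefore also gives $\theta_2^b\le\theta_1^b$. Together with \eqref{chain1}, we obtain
\[
\theta_1^f\le\theta_2^f\le\theta_2^b\le\theta_1^b\le\theta_1^f .
\]
All four headings are equal. The heading is strictly increasing on $\Gamma_1$, so $s^b=s^f$ there. At that time $m=M=0$, and $K$ lies in the line $q=0$.
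\end{proof}

\subsection{Scenes supported on a line}\label{subsec points}

We work on the branch given by Lemma \ref{lem collinear}. Put $s_*=s^b=s^f$, and let $\Lambda$ be the line containing $K$.

\begin{lemma}\label{lem two}
The set $K$ consists of two points.
\end{lemma}

\begin{proof}
For $s<s_*$ we have $0<m(s)\le M(s)$. For $0<c<1$, the set
\[
\{u\ge c\}=\Big\{q\ge c\,(1-c^2)^{-1/2}\sqrt{1+p^2}\Big\}
\]
is strictly convex.

Consider a maximal pair at a time $s<s_*$. On the open segment between its points we have $u>M$, so this segment misses $K$. By Lemma \ref{lem separate}, it crosses $L^-$. Hence the pair consists of the points of $K$ nearest to $\Lambda\cap L^-$ on either side.

Consider a minimal pair. The segment between its points is $\Lambda\cap\{u\ge m\}$, which contains $K$. Hence this pair consists of the two endpoints of $D$.

Neither pair depends on $s$. Letting $s\to-\infty$ and using Lemma \ref{lem end}(a), we see that both have midpoint $\Lambda\cap L^-$. Letting $s\uparrow s_*$, we see that both are mirror pairs at time $s_*$, with $u=0$ and hence with the same $\psi_0\ne0$. They have the same value of $p(x^+)+p(x^-)$, and the right side of \eqref{psum} is strictly monotone in $\alpha$. So the two pairs coincide. Thus $K$ has no points between the endpoints of $D$.
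\end{proof}

\begin{proof}[Proof of Proposition \ref{prop main}]
Replacing $f$ by $\bar f$ if necessary, assume that the branch is blind for $f$. Choose coordinates in which $K=\{x^+,x^-\}$ with $x^\pm=(0,\pm d)$, and write $R_\pm=R(s,x^\pm)$.

This pair is resonant at all times. By continuity, $R_--R_+$ is a constant $2c$, with $0<|c|<d$. Since $R_-^2-R_+^2=4da_2$, we get $R_\pm=(d/c)a_2\mp c$. Squaring shows that the track lies on a hyperbola:
\[
a=(B\sinh\tau,\ A\cosh\tau),\qquad R_\pm=E\cosh\tau\mp c,
\]
where
\[
B=\sqrt{1+d^2-c^2},\qquad A=\frac{cB}{\sqrt{d^2-c^2}},\qquad E=\frac{dA}{c}.
\]
Here $E>|c|$, because $R_\pm>0$. We have $\nabla_xu=\partial_s\big((a-x)/R\big)$. Differentiation gives
\[
\nabla_xu(x^\pm)=\frac{d\tau}{ds}\,\frac{\xi_\pm(\tau)}{R_\pm^2},\qquad
\xi_\pm(\tau)=\Big(B(E\mp c\cosh\tau),\ \pm(dE-Ac)\sinh\tau\Big).
\]
Since $dE-Ac=A(d^2-c^2)/c\ne0$, neither $\xi_+$ nor $\xi_-$ has constant direction.

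The distribution $f$ is a finite combination of derivatives of point masses at $x^\pm$. Let $n$ be its order. There are homogeneous polynomials $P_\pm$ of degree $n$, not both zero, such that
\[
\langle f,\varphi\rangle=P_+(\partial)\varphi(x^+)+P_-(\partial)\varphi(x^-)+\text{terms of lower order}.
\]
Take $\varphi=w_{\mu_1}\,(u-u(x^+))^n$, and recall that $u(x^+)=u(x^-)$. The terms of lower order vanish, and blindness gives
\begin{equation}\label{final}
R_-^{2n+2}\,P_+(\xi_+)=-e^{2i\mu_1c}\,R_+^{2n+2}\,P_-(\xi_-).
\end{equation}

Both sides are Laurent polynomials in $\zeta=e^\tau$, so \eqref{final} holds for all complex $\zeta\ne0$. Because $E>|c|$, the function $R_+$ has two distinct zeros there, and $R_-=2c\ne0$ at each of them. Thus $P_+(\xi_+)$ has at least $4n+4$ zeros, counted with multiplicity. But $\zeta^nP_+(\xi_+)$ is a polynomial of degree at most $2n$, so it vanishes identically. By \eqref{final}, so does $P_-(\xi_-)$.

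The directions of $\xi_\pm$ sweep out open sets, and hence $P_+=P_-=0$. This contradiction proves Proposition \ref{prop main}, and with it Theorem \ref{thm curved}.
\end{proof}

\begin{remark}\label{rem spreading}
Theorem \ref{thm curved} is false if the factor $R^{-2}$ is removed from \eqref{def F}. Take $c=\pi/\mu$ and $d>c$, and fly along the hyperbola above. The points $x^\pm$ then have the same $\dot R$ and the same $e^{i\mu R}$ at all times. So the real scene $\delta_{x^+}-\delta_{x^-}$ has zero data. The theorem therefore does not follow from the canonical relation and the nonvanishing of the amplitude alone.
\end{remark}

\section{The case of several flight paths}\label{sec several}

\begin{proof}[Proof of Theorem \ref{thm coxeter}]
Suppose that a real scene $V\ne0$ has zero data on all the paths. By Theorem \ref{thm curved}, every track lies in a line. By Theorem \ref{thm line}, $V$ is odd across each of these lines.

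Each reflection preserves $\supp V$, so it fixes the center of the smallest disc containing $\supp V$. The lines therefore have a common point. If the reflections generated an infinite group, $V$ would be invariant under a dense group of rotations about that point. It would then be radial, hence even across each line, hence zero. So the group is finite, and its reflection lines form a Coxeter system containing all the tracks.

Conversely, a Coxeter system is, after a rigid motion, the zero set of $\operatorname{Im}(x_1+ix_2)^n$. For $0\ne\chi\in C_c^\infty(0,\infty)$ real, the scene $\chi(|x|)\operatorname{Im}(x_1+ix_2)^n$ is odd across each line of the system. It has zero data by Theorem \ref{thm line}.
\end{proof}

\section{Concluding remarks}

The sets of uniqueness for real scenes in level DSAR turn out to be the same as for the circular Radon transform with centers on curves \cite{AQ}. The mechanisms differ. Mirror points for the circular transform have equal range. In DSAR, by \eqref{rho}, their ranges differ as soon as the antenna turns; for a circular path this was noticed in \cite[\S7.1]{FGGN}. Our proof uses this difference twice: through the carrier phase in Lemma \ref{lem pairs}, and through the spreading factor in \eqref{final}.

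Theorem \ref{thm curved} is a uniqueness statement, and we claim no stability estimate. A short path sees only a narrow range of conormal directions at each point, so inversion from such a path will need regularization. The theorem also concerns the operator \eqref{def F}, in which the range has been linearized across the window. The echo before that approximation supplies only the moment $k=0$ in \eqref{moments}, and we make no claim for it.

Two cases are left open. The first is that of complex scenes at one carrier frequency, where only one weight is available and mirror pairs need not be resonant. The second is that of paths of varying altitude. There, any path in a vertical plane fails to see odd scenes, and it is natural to ask whether these are the only exceptions.

\end{document}
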